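\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{3\times3}_{\rm sym}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Wd}{W^{1,p}_{0,\rm div}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\iO}{\int_\Omega}

\title{Heat-conducting non-Newtonian fluids in Musielak--Orlicz spaces\\ below the exponent $11/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions for nonhomogeneous, incompressible, heat-conducting fluids whose stress is controlled by an anisotropic $N$--function $M(x,\xi)\ge c|\xi|^p-C$ that is only measurable in $x$. The known condition $p\ge 11/5$ is lowered to $p\ge(3+\sqrt{39})/5\approx1.849$, for large data and any density ratio. A possible defect in the balance of kinetic energy is carried by a set of times of zero $\mathcal H^{(11-5p)/2}$ measure. For $p\ge11/5$ there is no defect, and the renormalised energy equation holds for every positive continuous heat conductivity. We need the $\Delta_2$--condition for either $M$ or $M^*$, and an example shows that this assumption cannot be dropped.\\
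{\bf Subclass:} 35Q35, 46E30, 76D03, 35D30
\end{abstract}

\section{Introduction and formulation of the problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$. We look for a density $\vr$, a velocity $u$ and a temperature $\theta$ such that
\begin{equation}\label{PP}
\begin{aligned}
\partial_t\vr+\Div(\vr u)=0,\qquad \Div u&=0&&\text{in }Q,\\
\partial_t(\vr u)+\Div(\vr u\otimes u)-\Div S(x,\vr,\theta,Du)+\nabla P&=\vr f&&\text{in }Q,\\
\partial_t(\vr\theta)+\Div(\vr u\theta)-\Div(\kappa(\vr,\theta)\nabla\theta)&=S(x,\vr,\theta,Du):Du&&\text{in }Q,\\
u=0,\qquad\kappa(\vr,\theta)\nabla\theta\cdot n&=0&&\text{on }(0,T)\times\partial\Omega,\\
(\vr,u,\theta)(0)&=(\vr_0,u_0,\theta_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $Du$ is the symmetric gradient, $P$ the pressure and $f$ a given force. The initial density and temperature satisfy
\begin{equation}\label{data}
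0<\vr_*\le\vr_0\le\vr^*<\infty,\qquad \theta_0\in L^1(\Omega),\quad\theta_0\ge\theta_*>0 .
\end{equation}
Our hypotheses on the stress $S:\Omega\times\R_+\times\R_+\times\Sym\to\Sym$ are those of Matejczyk and Wr\'oblewska-Kami\'nska \cite{MW}.
\begin{description}
\item[S1.] $S$ is measurable in $x$, continuous in $(\vr,\theta,\xi)$, and vanishes for $\xi=0$.
\item[S2.] For some $N$--function $M$ with complementary function $M^*$ and some $c_c\in(0,1)$,
\[S(x,\vr,\theta,\xi):\xi\ge c_c\big(M(x,\xi)+M^*(x,S(x,\vr,\theta,\xi))\big).\]
\item[S3.] $(S(x,\vr,\theta,\xi_1)-S(x,\vr,\theta,\xi_2)):(\xi_1-\xi_2)\ge0$.
\end{description}
The conductivity $\kappa$ is a positive continuous function.

The existence theorem of \cite{MW} has three structural requirements: $M\ge c|\xi|^p-C$ with $p\ge11/5$; $\kappa\approx\theta^\beta$ with $\beta>-\min\{\frac23,\frac{3p-5}{3p-3}\}$; and the $\Delta_2$--condition for $M^*$. The first excludes every fluid that is Newtonian or shear-thinning in a part of the domain or in one direction of shear. We relax all three.
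\begin{itemize}
\item We admit every
\[p\ge p_0:=\tfrac{3+\sqrt{39}}5\approx1.849 ,\]
and every $p\ge9/5$ if $M$ is independent of $x$ and $\Omega$ is star-shaped. For $p<11/5$ a nonnegative defect measure may accompany the dissipation $S:Du$. It is carried by a set of times of zero $\mathcal H^{(11-5p)/2}$ measure.
\item For $p\ge11/5$ the energy equation holds in the renormalised sense, without defect and without any growth condition on $\kappa$. For $p>3$ it holds in the usual weak sense for every $\beta\in\R$.
\item The $\Delta_2$--condition may be imposed on $M$ in place of $M^*$. If both fail, it can happen that the velocity is unique and loses energy at a constant rate not accounted for by $S:Du$.
\end{itemize}

In \cite{MW} the limit stress is identified by testing the momentum equation with $u$, which is not allowed for $p<11/5$. The usual substitute is truncation in space. It is hard to use here, because the density is rough and $M$ has no regularity in $x$. We therefore localise in time only. Since $M$ does not depend on $t$, the frozen velocity $u(a)$ is an admissible test function on an interval $(a,b)$. Letting $b\downarrow a$ bounds the absolutely continuous part of the limit dissipation, and this identifies the stress. A scale-invariant form of the same estimate locates the singular part. Frozen values of the temperature play the same role in the energy equation.

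\medskip
We turn to earlier work. Nonhomogeneous power-law fluids were treated in \cite{FR} for $p>11/5$ and, with heat conduction, in \cite{FMR} for $p\ge11/5$. The Musielak--Orlicz versions are \cite{WK} and \cite{MW}; see also \cite{CGSW}. The bound $11/5$ appears again in the variable exponent result \cite{BGSW}. For constant density and standard growth more is known. The isothermal problem is solvable for $p>6/5$ \cite{DRW}. The heat-conducting one is solvable for $p>9/5$ with slip at the boundary \cite{BMR}, and for $p>6/5$ with an entropy inequality \cite{ABK2}. The entropy equality is obtained for $p\ge11/5$ in \cite{ABK1}. Defect measures and inequalities in the energy equation of a Newtonian fluid appear in \cite{Na,FM}.

The idea of comparing the product of the weak limits with the absolutely continuous part of the limit dissipation is due to Zhikov \cite{Zh09}, in whose work on power-law fluids the number $p_0$ also occurs. Zhikov and Pastukhova developed it for isothermal flows, including flows of variable density \cite{ZP09,ZP12}. For $p=2$ our exponent $(11-5p)/2$ is the Leray--Scheffer exponent $1/2$ for singular times \cite{Sch}, although we use no regularity theory. Our treatment of the temperature adapts ideas of \cite{BG,BM,La}. The example is inspired by Zhikov's saddle point example of the Lavrentiev phenomenon \cite{Zh86}; see also \cite{BDS}.

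\medskip
Section \ref{pre} collects the tools and Section \ref{res} states the results. The existence theorem is proved in Section \ref{proof} and the example is constructed in Section \ref{example}.

\section{Preliminaries}\label{pre}

\subsection{Used notation}
We write $\V$ for the smooth solenoidal fields with compact support in $\Omega$, and $H$, $\Wd$ for its closures in $L^2$, $W^{1,p}$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$ and the scalar product of $L^2(\Omega)$ is $(\cdot,\cdot)$. We put $T_k(z)=\min\{z,k\}$. For a measure $\mu$ on $\overline Q$, its time marginal is $\hat\mu(A)=\mu(A\times\oO)$. Subsequences are not relabelled.

\subsection{Orlicz spaces}
An \emph{$N$--function} is a Carath\'eodory function $M:\Omega\times\Sym\to[0,\infty)$ which for a.a.\ $x$ is convex, even, vanishes only at $0$, and is such that $M(x,\xi)/|\xi|$ tends to $0$ at $0$ and to $\infty$ at $\infty$. We put $M^*(x,\eta)=\sup_\xi(\xi:\eta-M(x,\xi))$, so that $|\xi:\eta|\le M(x,\xi)+M^*(x,\eta)$. We often omit $x$.

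A function $\xi$ on $\Omega$ or $Q$ belongs to $L_M$ if $\int M(\lambda\xi)<\infty$ for some $\lambda>0$, and to $E_M$ if this holds for all $\lambda$. The \emph{$\Delta_2$--condition} reads $M(x,2\xi)\le CM(x,\xi)+g_M(x)$ with $g_M\in L^1(\Omega)$. It gives $L_M=E_M$. We always assume that $p\ge9/5$ and that, for some $c>0$,
\begin{equation}\label{M}
M(x,\xi)\ge c|\xi|^p-C,\qquad \iO M(x,\xi)\,dx<\infty\quad\text{for every }\xi\in\Sym .
\end{equation}
Then $L^\infty\subset E_M$ and $L^{p'}\subset L_{M^*}\subset L^1$. If $M$ satisfies the $\Delta_2$--condition, $L_M$ is separable in the Luxemburg norm \cite[Chapter 3]{CGSW}. By S2 and the Fenchel--Young inequality, $M^*(x,S(x,\vr,\theta,\xi))\le M(x,2\xi/c_c)$. Hence
\begin{equation}\label{Sb}
|S(x,\vr,\theta,\xi):\zeta|\le M(x,2\xi/c_c)+M(x,\zeta).
\end{equation}

\begin{lemma}\label{orl}
If $\int M^*(G_n)\le C$, then $\{G_n\}$ is uniformly integrable. If also $G_n\weak G$ in $L^1$, then $\int M^*(G)\le C$ and $\int G_n:\xi\to\int G:\xi$ for all $\xi\in E_M$. The same holds with $M$ and $M^*$ interchanged.
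\end{lemma}
\begin{proof}
The bound for $G$ is weak lower semicontinuity. For the rest use $\lambda\int_A|G_n:\xi|\le C+\int_AM(\lambda\xi)$ with large $\lambda$, first for constant $\xi$ and then for $A=\{|\xi|>k\}$.
\end{proof}

Suppose that $\Omega$ is star-shaped with respect to the ball $B(0,\delta)$. Extend functions by zero, let $\eta_\ell$ be a standard mollifier, $\ell\le1$, and put
\begin{equation}\label{J}
J_\ell z(x)=(\eta_\ell*z)(\lambda_\ell x),\qquad\lambda_\ell=1+2\ell/\delta .
\end{equation}
For $v\in\Wd$ we have $J_\ell v\in\V$, $DJ_\ell v=\lambda_\ell J_\ell Dv$, and $J_\ell v\to v$ in $W^{1,p}$ as $\ell\to0$. If $p<2$, then
\begin{equation}\label{J1}
\|\nabla J_\ell v\|_\infty\le C\ell^{-3/p}\|\nabla v\|_p,\qquad
\|J_\ell v-v\|_2^2\le C\ell^{5-6/p}\|\nabla v\|_p^2 .
\end{equation}
The second bound follows by interpolating $\|J_\ell v-v\|_p\le C\ell\|\nabla v\|_p$ with the Sobolev inequality. For fixed $v$, density of $\V$ allows us to replace $C$ in \eqref{J1} by $o(1)$. If $M$ is independent of $x$, Jensen's inequality gives
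\begin{equation}\label{J2}
|G:DJ_\ell v|\le\lambda_\ell\big(M^*(G)+J_\ell M(Dv)\big).
\end{equation}

\subsection{Transport, chain rule and compactness}
Let $u\in L^p(0,T;\Wd)$. By \cite{DL}, the continuity equation with datum $\vr_0$ has exactly one bounded weak solution. It lies in $C([0,T];L^q(\Omega))$ for $q<\infty$, takes values in $[\vr_*,\vr^*]$, and has constant $L^2$ norm. Since $p\ge9/5$, the form $\iO|u||v||\nabla w|$ is bounded on $W_0^{1,p}$. So the equation may be tested with $v\cdot w$ for $v,w\in\Wd$.

If $u_n\weak u$ in $L^p(0,T;\Wd)$, the corresponding densities satisfy
\begin{equation}\label{rho}
\vr_n\to\vr\quad\text{in }C([0,T];L^q(\Omega))\text{ for all }q<\infty .
\end{equation}
Indeed, $\{\vr_n\}$ is precompact in $C([0,T];W^{-1,p'})$, so every limit solves the limit equation, and the $L^2$ norms agree. The next lemma is the compactness argument of \cite[Chapter 2]{Li}.

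\begin{lemma}\label{comp}
Assume \eqref{rho}. Let $Z$ be a closed subspace of $W^{1,q}(\Omega)^N$, $6/5<q<\infty$, and let $z_n$ be bounded in $L^\infty(0,T;L^2)\cap L^q(0,T;Z)$. Suppose that $(\vr_nz_n,\phi)$ is bounded in $W^{1,1}(0,T)$ for each $\phi$ in an $L^2$-dense subset of $Z$. Then $\{z_n\}$ is precompact in $L^2(Q)$.
\end{lemma}
\begin{proof}
Let $z_n\weak z$. By Helly's theorem and a diagonal argument, $(\vr_nz_n(t),\phi)\to(\vr z(t),\phi)$ for a.a.\ $t$ and all $\phi\in Z$. As $Z$ is compactly embedded in $L^2$, we get $\vr_nz_n\to\vr z$ in $L^{q'}(0,T;Z^*)$. Thus $\int_Q\vr_n|z_n|^2\to\int_Q\vr|z|^2$.
\end{proof}

The proof of the following chain rule uses convexity, as in \cite{AL}.

\begin{lemma}\label{chain}
Let $\vr$ be transported by $u\in L^\infty(0,T;\Wd)$. Let $z\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ and $G\in L^2(0,T;(W^{1,2})^*)$ satisfy $\frac d{dt}(\vr z,\phi)=(\vr uz,\nabla\phi)+\langle G,\phi\rangle$ for $\phi\in W^{1,2}$. Take the representative of $z$ for which $\vr z$ is weakly continuous in $L^2$. If $\Psi'$ is Lipschitz and $\phi\in C^1(\oO)$, then $e(t)=(\vr\Psi(z)(t),\phi)$ is absolutely continuous on $[0,T]$ and
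\[e'=(\vr u\Psi(z),\nabla\phi)+\langle G,\Psi'(z)\phi\rangle .\]
\end{lemma}
\begin{proof}
By linearity we may take $\Psi$ convex and $\phi\ge0$. The function $(\vr,m)\mapsto\vr\Psi(m/\vr)$ is convex. Its gradient at $U=(\vr,\vr z)$ is
\[\Gamma=(\Psi(z)-z\Psi'(z),\Psi'(z))\in L^1(0,T;W^{1,3/2})\times L^2(0,T;W^{1,2}).\]
Since $u\in L^\infty(0,T;L^3)$, the derivative $\partial_tU$ belongs to the dual of this space. Convexity gives
\[(U(t)-U(t_0),\phi\Gamma(t_0))\le e(t)-e(t_0)\le(U(t)-U(t_0),\phi\Gamma(t)).\]
Passing to the limit in difference quotients yields $e'=\langle\partial_tU,\phi\Gamma\rangle$ in distributions, which is the stated formula. So $e$ agrees a.e.\ with an absolutely continuous function $\tilde e$.

Given any $t_0$, choose $t\to t_0$ with $e(t)=\tilde e(t)$ and $|t-t_0|\,\|z(t)\|^2_{W^{1,2}}\to0$. Then the upper bound above tends to $0$. So does the lower bound, by weak continuity of $U$. Hence $e(t_0)=\tilde e(t_0)$.
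\end{proof}

\section{Main result}\label{res}

From now on $S$ and $\kappa$ without arguments stand for $S(x,\vr,\theta,Du)$ and $\kappa(\vr,\theta)$. Let $\mathcal R$ be the set of concave nondecreasing $h\in C^2([\theta_*,\infty))$ that are constant for large arguments.

\begin{definition}\label{def}
A triple $(\vr,u,\theta)$ is a \emph{renormalised solution} of \eqref{PP} if
\begin{gather*}
\vr_*\le\vr\le\vr^*,\qquad\vr\in C([0,T];L^q(\Omega))\ \text{ for all }q<\infty,\\
u\in L^\infty(0,T;H)\cap L^p(0,T;\Wd),\qquad S:Du\in L^1(Q),\\
\theta\ge\theta_*,\qquad\theta\in L^\infty(0,T;L^1(\Omega)),\qquad T_k\theta\in L^2(0,T;W^{1,2}(\Omega))\ \text{ for all }k,
\end{gather*}
and there are finite nonnegative measures $\mu$ and $\mu_h$, $h\in\mathcal R$, on $[0,T)\times\oO$ with the following properties. For $\phi\in C^1_c([0,T)\times\oO)$ and solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega)^3$,
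\begin{gather}
-\int_Q\vr(\partial_t\phi+u\cdot\nabla\phi)=(\vr_0,\phi(0)),\label{cont}\\
\int_Q\big[-\vr u\cdot\partial_t\varphi+(S-\vr u\otimes u):D\varphi\big]=\int_Q\vr f\cdot\varphi+(\vr_0u_0,\varphi(0)),\label{mom}\\
\begin{split}
\int_Q\big[-\vr h(\theta)(\partial_t\phi+u\cdot\nabla\phi)&+\kappa\nabla h(\theta)\cdot\nabla\phi\big]-(\vr_0h(\theta_0),\phi(0))\\
&=\int_Q\big[h'(\theta)S:Du-h''(\theta)\kappa|\nabla\theta|^2\big]\phi+\int\phi\,d\mu_h .
\end{split}\label{ren}
\end{gather}
For a.a.\ $t$,
\begin{gather}
\frac12\iO\vr|u|^2(t)+\int_0^t\!\!\iO S:Du+\hat\mu([0,t])=\frac12\iO\vr_0|u_0|^2+\int_0^t\!\!\iO\vr f\cdot u,\label{kin}\\
\iO\vr\big(\tfrac12|u|^2+\theta\big)(t)\le\iO\vr_0\big(\tfrac12|u_0|^2+\theta_0\big)+\int_0^t\!\!\iO\vr f\cdot u .\label{tot}
\end{gather}
Finally, $\operatorname{ess\,lim}_{t\to0}(\|u(t)-u_0\|_2+\|\theta(t)-\theta_0\|_1)=0$.
\end{definition}

Here $\nabla\theta$ means $\nabla T_k\theta$ on $\{\theta<k\}$. By S2, every such solution has $Du\in L_M(Q)$ and $S\in L_{M^*}(Q)$.

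\begin{theorem}\label{main}
Let $S$ satisfy {\rm S1--S3} with an $N$--function obeying \eqref{M}. Assume one of the following:
\begin{itemize}
\item[\rm(A)] $p\ge p_0$ and $M^*$ satisfies the $\Delta_2$--condition;
\item[\rm(B)] $p\ge p_0$ and $M$ satisfies the $\Delta_2$--condition;
\item[\rm(C)] $p\ge9/5$, $M$ is independent of $x$, and $\Omega$ is star-shaped with respect to a ball.
\end{itemize}
Let $\kappa$ be positive and continuous, let \eqref{data} hold, and let $u_0\in H$ and $f\in L^{p'}(Q)^3$. Then \eqref{PP} has a renormalised solution with the following properties.
\begin{itemize}
\item[\rm(i)] If $p\ge11/5$, then $\mu=0$. If $p<11/5$, then $\mu$ is concentrated on $\Sigma\times\oO$, where $\mathcal H^{(11-5p)/2}(\Sigma)=0$.
\item[\rm(ii)] Suppose that $p\ge11/5$, or that $\kappa\ge\kappa_*\theta^\beta$ with $\kappa_*>0$ and $\beta>-2/3$. Then \eqref{tot} is an equality and $\hat\mu_h\le C_h\hat\mu$ for all $h\in\mathcal R$. In particular, {\rm(i)} holds for every $\mu_h$.
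\item[\rm(iii)] Suppose that $\kappa_*\theta^\beta\le\kappa\le\kappa^*\theta^\beta$ with $\kappa_*>0$, where either $p>3$ and $\beta\in\R$, or $p\le3$ and $\beta>-\frac{3p-5}{3p-3}$. Then $\vr\theta u$ and $\kappa\nabla\theta$ are integrable, and \eqref{ren} also holds with $h(\theta)=\theta$ and $\mu_h=\mu$.
\end{itemize}
\end{theorem}

The setting of \cite{MW} falls under (A) and (iii) with $p\ge11/5$, where all the measures vanish. The second condition in \eqref{M} follows from the superlinearity of $M^*$ assumed there, understood uniformly in $x$, which is how it is used. A simple case that is now covered is $S=a(x,\vr,\theta)|Du|^{p(x)-2}Du$, where $a$ is a Carath\'eodory function between two positive constants and $p(x)\ge p_0$ is bounded and measurable.

Theorem \ref{main} is false for general $N$--functions, even when $p\ge11/5$.

\begin{theorem}\label{sharp}
Let $\Omega$ be the unit ball and $11/5\le p<3$. There are an $N$--function with $c|\xi|^p-C\le M(x,\xi)\le C(1+|\xi|^q)$ for some $q<\infty$, a stress $S=\partial_\xi M$ satisfying {\rm S1--S3}, a force $f\in L^{p'}(\Omega)^3$ and a field $v\in\Wd$ such that
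\[\gamma:=\iO f\cdot v-\iO S(x,Dv):Dv>0\]
and the following holds. For $\vr_0=1$ and $u_0=v$, the only solution of \eqref{cont}, \eqref{mom} with the regularity of Definition \ref{def} is $\vr=1$, $u=v$. In particular, \eqref{kin} forces $\hat\mu=\gamma\,dt$.
\end{theorem}

Theorem \ref{sharp} concerns the energy balance; it does not exclude solutions with a larger defect. We do not reach the whole range $p>6/5$ known for constant density and standard growth. Nor do we decide whether $\mu=0$ can always be achieved for $p<11/5$; this question contains the problem of the energy equality for the Navier--Stokes equations.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Existence of the $n$--approximate problem}
Let $X=\{v\in\Wd:Dv\in L_M(\Omega)\}$. The $\Delta_2$--conditions are used only in the choice of the Galerkin basis.

\begin{lemma}\label{basis}
There are linearly independent $\omega_1,\omega_2,\ldots\in X$ with $D\omega_i\in E_M(\Omega)$, whose span $V$ is dense in $H$ and has the following property. The space
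\[Y=\{v\in X:\ (G,Dv)=0\text{ for every }G\in L_{M^*}(\Omega)\text{ with }(G,D\omega_i)=0\text{ for all }i\}\]
contains $\V$ and every $L^2$-limit of fields $v_n\in V$ with $\iO M(Dv_n)\le C$. In case {\rm(C)}, $V$ is a $C^1$-dense subspace of $\V$.
\end{lemma}
\begin{proof}
Such a limit $v$ lies in $X$, and $Dv_n\weak Dv$ in $L^p$. In case (B) the space $X$ is separable in the Luxemburg norm of $Dv$. We take $V$ dense in $X$, and then $Y=X$.

In the other cases we take $V$ dense in $\V$ in the $C^1$ norm. Then $\V\subset Y$, because $L_{M^*}\subset L^1$. In case (A) we have $L_{M^*}=E_{M^*}$, so $v\in Y$ by Lemma \ref{orl}. In case (C), scale $G$ and $v\in X$ so that $M^*(G)$ and $M(Dv)$ are integrable. The majorant in \eqref{J2} converges in $L^1$, so $(G,DJ_\ell v)\to(G,Dv)$. Hence $Y=X$.
\end{proof}

Let $V_n=\operatorname{span}\{\omega_1,\dots,\omega_n\}$, let $u_0^n$ be the $L^2$-projection of $u_0$ onto $V_n$, and let $k\ge\max\{n,\theta_*\}$. We seek $u_n:[0,T]\to V_n$, the density $\vr_n$ transported by $u_n$, and a bounded $\theta_n\in L^2(0,T;W^{1,2})$ such that $u_n(0)=u_0^n$, $\theta_n(0)=T_k\theta_0$ and
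\begin{align}
\tfrac d{dt}(\vr_nu_n,\omega)&=(\vr_nu_n\otimes u_n-S_n,D\omega)+(\vr_nf,\omega),&&\omega\in V_n,\label{momn}\\
\tfrac d{dt}(\vr_n\theta_n,\phi)&=(\vr_nu_n\theta_n-\kappa_n\nabla\theta_n,\nabla\phi)+(\tilde F_n,\phi),&&\phi\in W^{1,2}(\Omega).\label{heatn}
\end{align}
Here $S_n=S(x,\vr_n,\theta_n,Du_n)$, $\kappa_n=\kappa(\vr_n,\theta_n)$, $F_n=S_n:Du_n\ge0$ and $\tilde F_n=T_kF_n$.

We use Schauder's theorem. Take $\tilde u\in C([0,T];V_n)$ with $\|\tilde u(t)\|_2\le R$, and $\tilde\theta\in L^2(Q)$ with $\theta_*\le\tilde\theta\le k+kT/\vr_*$. Let $\vr$ be transported by $\tilde u$ and solve
\[(\vr\partial_tu+\vr(\tilde u\cdot\nabla)u,\omega)+(S(x,\vr,\tilde\theta,Du),D\omega)=(\vr f,\omega),\quad\omega\in V_n,\qquad u(0)=u_0^n.\]
By \eqref{Sb} this is a Carath\'eodory system, and by S3 its solution is unique. Testing with $u$ and using S2, \eqref{M} and the Korn and Young inequalities gives $\|u(t)\|_2\le R$, for a suitable $R$ that depends only on the data. Moreover $\|\partial_tu\|_2\le C_n(1+\|f\|_{p'})$.

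Next solve the linear version of \eqref{heatn} with coefficients $\vr$, $\tilde u$, $\kappa(\vr,\tilde\theta)$ and source $T_k(S(x,\vr,\tilde\theta,Du):Du)$. The Galerkin method gives a solution $\theta$ with a fixed bound in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$. It is unique by Lemma \ref{chain} with $\Psi(z)=z^2$. The same lemma with $\Psi(z)=z_+^2$, applied to $\theta_*-\theta$ and to $\theta-k-kt/\vr_*$, gives $\theta_*\le\theta\le k+kT/\vr_*$.

The map $(\tilde u,\tilde\theta)\mapsto(u,\theta)$ has precompact range in $C([0,T];V_n)\times L^2(Q)$, by the Arzel\`a--Ascoli theorem, \eqref{rho} and Lemma \ref{comp}. It is continuous by \eqref{Sb}, dominated convergence and uniqueness. A fixed point solves \eqref{momn}, \eqref{heatn}.

The values of $u_n$ lie in a polytope in $V_n$ that does not depend on $k$. By \eqref{Sb} and convexity, $F_n$ therefore has an integrable majorant independent of $k$. We fix $k=k_n$ so large that
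\begin{equation}\label{trunc}
\|F_n-\tilde F_n\|_{L^1(Q)}\le1/n .
\end{equation}

\subsection{Uniform estimates}
The identities
\begin{equation}\label{enn}
\frac12\frac d{dt}\iO\vr_n|u_n|^2+\iO F_n=\iO\vr_nf\cdot u_n,\qquad\frac d{dt}\iO\vr_n\theta_n=\iO\tilde F_n
\end{equation}
give
\begin{equation}\label{est}
\sup_t\big(\|u_n\|_2^2+\|\theta_n\|_1\big)+\int_Q\big[|\nabla u_n|^p+M(Du_n)+M^*(S_n)+F_n\big]\le C .
\end{equation}
By Lemma \ref{chain}, for $h\in C^2([\theta_*,\infty))$ and $\phi\in C^1(\oO)$,
\begin{equation}\label{renn}
\tfrac d{dt}(\vr_nh(\theta_n),\phi)=(\vr_nu_nh(\theta_n)-\kappa_n\nabla h(\theta_n),\nabla\phi)+(h'(\theta_n)\tilde F_n-h''(\theta_n)\kappa_n|\nabla\theta_n|^2,\phi).
\end{equation}
Take $\phi=1$ and $h''(\theta)=\theta^{-1-\eps}$, $h(\theta_*)=h'(\theta_*)=0$. Then $h'$ is bounded, and
\begin{equation}\label{grad}
\int_Q\theta_n^{-1-\eps}\kappa_n|\nabla\theta_n|^2\le C_\eps\qquad\text{for every }\eps>0.
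\end{equation}
In particular $T_k\theta_n$ is bounded in $L^2(0,T;W^{1,2})$ for each $k$.

For the convective term put
\[r=\min\{p,\tfrac{11}5\},\qquad s=\frac{11-5r}2\in[0,1],\qquad\nu=\frac3{5r-6}\in[\tfrac35,1].\]
Interpolation between $L^2$ and $L^{3r/(3-r)}$ and H\"older's inequality give, for $v,w\in W^{1,r}_0$,
\begin{equation}\label{int}
\|w\|_{2r'}^2\le C\|w\|_2^{2(1-\nu)}\|\nabla w\|_r^{2\nu},\qquad
\iO|v||\nabla v||w|\le C\|w\|_2^{2(1-\nu)}\|\nabla w\|_r^{2\nu-1}\|\nabla v\|_r^2 .
\end{equation}
The inequality $2\nu\le r$ is equivalent to $5r^2-6r-6\ge0$, that is, to $p\ge p_0$. In that case $u_n\otimes u_n$ is bounded in $L^1(0,T;L^{r'})$.

\subsection{Weak limits and strong convergence}
By \eqref{est} and Lemma \ref{orl}, along a subsequence,
\[u_n\weak u\ \text{ in }L^p(0,T;\Wd),\qquad S_n\weak\oS\ \text{ in }L^1(Q),\qquad F_n\,dx\,dt\overset{*}{\weak}\sigma\ \text{ as measures on }\overline Q,\]
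and the function
\[g(t)=1+\iO\big[|\nabla u|^p+|f|^{p'}+M(Du)+M^*(\oS)\big](t)\]
is integrable. We may extend $f$ by zero, work on a longer interval, and stop at a time that is not an atom of $\hat\sigma$. So we assume $\hat\sigma(\{T\})=0$.

The densities converge as in \eqref{rho}, and \eqref{cont} holds. By \eqref{momn} and \eqref{est}, each $(\vr_nu_n,\omega_i)$ is bounded in $W^{1,1}(0,T)$; recall that $\omega_i$ is smooth if $p<p_0$. Lemma \ref{comp} gives $u_n\to u$ in $L^2(Q)$.

By \eqref{renn} and \eqref{grad}, Lemma \ref{comp} also applies to $h(\theta_n)$ for $h\in\mathcal R$. Choose $h(\theta)=\theta$ on $[\theta_*,k]$ and note that $|\{\theta_n>k\}|\le C/k$. A diagonal argument gives
\begin{equation}\label{theta}
\theta_n\to\theta\ \text{ a.e.\ in }Q,\qquad T_k\theta_n\weak T_k\theta\ \text{ in }L^2(0,T;W^{1,2}).
\end{equation}
Fatou's lemma in \eqref{enn} yields \eqref{tot}.

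\subsection{Relative energy identity}
Let $\mathcal T$ be the set of $t\in(0,T)$ such that $\hat\sigma(\{t\})=0$, $g(t)<\infty$, $u_n(t)\to u(t)$ in $L^2$, and $u(t)\in Y$. By Fatou's lemma, $\liminf_n\iO M(Du_n(t))<\infty$ for a.a.\ $t$. So, for a subsequence, $\mathcal T$ has full measure by Lemma \ref{basis}.

Put $u(0)=u_0$, and let $a\in\mathcal T\cup\{0\}$, $b\in\mathcal T$, $a<b$. From \eqref{enn} and \eqref{momn} we obtain
\begin{gather}
\frac12\iO\vr|u|^2\Big|_a^b+\hat\sigma([a,b])=\int_a^b(\vr f,u),\label{e1}\\
(\vr u,v)\Big|_a^b=\int_a^b\big[(\vr u\otimes u-\oS,Dv)+(\vr f,v)\big]\qquad\text{for }v\in V.\label{e2}
\end{gather}
For the stress we used Lemma \ref{orl}. The fields $\int_a^b\vr_nu_n\otimes u_n\,dt$ converge in $L^1(\Omega)$, and weakly in $L^{p'}(\Omega)$ if $p\ge p_0$.

Call $v$ \emph{admissible} if $p\ge p_0$ and $v\in Y$, or if $p<p_0$ and $v\in\V$. Then \eqref{e2} holds for all admissible $v$. For $p<p_0$ this follows by $C^1$-density. For $p\ge p_0$ it follows from the definition of $Y$, because the difference of the two sides is $(G,Dv)$ with some $G\in L_{M^*}(\Omega)$. Indeed, $\int_a^b\oS\,dt\in L_{M^*}(\Omega)$ by Jensen's inequality. The other terms are continuous on $\Wd$, so by Korn's inequality and the Hahn--Banach theorem they are represented by an element of $L^{p'}\subset L_{M^*}$.

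Test the continuity equation with $|v|^2/2$, add \eqref{e1} and subtract \eqref{e2}. For admissible $v$ and $w=u-v$ this gives
\begin{equation}\label{rel}
\frac12\iO\vr|w|^2\Big|_a^b+\hat\sigma([a,b])=\int_a^b\!\!\iO\big[\oS:Dv+\vr f\cdot w-\vr\,((w+v)\cdot\nabla)v\cdot w\big].
\end{equation}
Take $a=0$ and $v\in\V$, let $b\to0$, and then let $v\to u_0$ in $H$. We find
\begin{equation}\label{zero}
\hat\sigma(\{0\})=0,\qquad\operatorname*{ess\,lim}_{t\to0}\|u(t)-u_0\|_2=0 .
\end{equation}

The next lemma replaces the integration by parts formula of \cite{MW}.

\begin{lemma}\label{ac}
The density $\hat\sigma'$ of the absolutely continuous part of $\hat\sigma$ satisfies $\hat\sigma'(a)\le(\oS(a),Du(a))$ for a.a.\ $a$.
\end{lemma}
\begin{proof}
Almost every $a\in\mathcal T$ is a point of differentiability of $\hat\sigma$, is a Lebesgue point of $g$ and of the $L^1(\Omega)$-valued maps $\oS$ and $M^*(\oS)$, and satisfies $\int_a^{a+\tau}\|\nabla u(t)-\nabla u(a)\|_p^p\,dt=o(\tau)$. Fix such an $a$ and let $b=a+\tau\in\mathcal T$, $\tau\to0$.

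Let $p\ge p_0$ and take $v=u(a)$ in \eqref{rel}, so that $w(a)=0$. The force term is $o(\tau)$ by H\"older's inequality. The convective term is $o(\tau)$ by \eqref{int}, since $0<2\nu-1<2\nu\le p$. Next, $\tau^{-1}\int_a^b\oS\,dt:Dv$ converges in measure to $\oS(a):Du(a)$. It has the majorant $\tau^{-1}\int_a^bM^*(\oS)\,dt+M(Dv)$, which converges in $L^1(\Omega)$. Hence
\begin{equation}\label{ac1}
\hat\sigma([a,b])\le\tau(\oS(a),Du(a))+o(\tau).
\end{equation}

Let $9/5\le p<p_0$ and take $v=J_\ell u(a)$ with $\ell=\tau^{p/3}$. By the remark after \eqref{J1},
\[\|\nabla v\|_\infty=o(1/\tau),\qquad\|w(a)\|_2^2=o(\tau^{(5p-6)/3})=o(\tau).\]
We still have $\int_a^b\|\nabla w\|_p^p=o(\tau)$, so $\int_a^b\iO(|f|+|v||\nabla v|)|w|=o(\tau)$. The stress term is handled as before, with the majorant \eqref{J2}. Let $W$ be the supremum of $\|w(t)\|_2^2$ over $\mathcal T\cap(a,b]$. Then $\int_a^b\iO|w|^2|\nabla v|=o(1)W$. Using \eqref{rel} on the intervals $(a,t)$ we get $W\le C\tau+o(1)W$. Thus $W=O(\tau)$, and \eqref{ac1} follows again.
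\end{proof}

\subsection{Monotonicity method}
Let $\xi:Q\to\Sym$ be measurable. By \eqref{Sb}, $Q$ is exhausted, up to a null set, by increasing sets $Q_k$ on which $\xi$ and $S(x,\vr_n,\theta_n,\xi)$ are bounded uniformly in $n$. On $Q_k$ we use S3 in the form $F_n\ge S_n:\xi+S(x,\vr_n,\theta_n,\xi):(Du_n-\xi)$. Elsewhere we use $F_n\ge0$. If $0\le\psi_n\le C$ and $\psi_n\to\psi$ a.e., then \eqref{rho} and \eqref{theta} give
\begin{equation}\label{mon}
\liminf_{n\to\infty}\int_Q\psi_nF_n\ge\int_{Q_k}\psi\big[\oS:\xi+S(x,\vr,\theta,\xi):(Du-\xi)\big].
\end{equation}
Let $F$ be the density of the absolutely continuous part of $\sigma$. Taking $\psi_n=\psi\in C(\overline Q)$ we see that
\begin{equation}\label{mon2}
F\ge\oS:\xi+S(x,\vr,\theta,\xi):(Du-\xi)\quad\text{a.e.\ in }Q .
\end{equation}
For $\xi=Du$ this reads $F\ge\oS:Du$. But $\iO F(t)\le\hat\sigma'(t)\le(\oS(t),Du(t))$ by Lemma \ref{ac}. Therefore $F=\oS:Du$ and $\hat\sigma'=\iO F$.

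Now use \eqref{mon2} for a countable dense set of constant matrices. At a.a.\ points of $Q$ we get $(\oS-S(x,\vr,\theta,\xi)):(Du-\xi)\ge0$ for all $\xi$. Choosing $\xi=Du-\eps\zeta$ and letting $\eps\downarrow0$ shows that
\[\oS=S(x,\vr,\theta,Du).\]
Put $\mu=\sigma-F\,dx\,dt\ge0$. Then $\hat\mu$ is singular. Equations \eqref{mom} and \eqref{kin} follow from \eqref{e2} and \eqref{e1} with $a=0$.

\subsection{Convergence of $S_n:Du_n$ and the size of the defect}
Taking $\xi=Du$ and $k\to\infty$ in \eqref{mon} gives
\begin{equation}\label{low}
\liminf_{n\to\infty}\int_Q\psi_nF_n\ge\int_Q\psi F .
\end{equation}
Let $-C\le y_n\le L$ and $y_n\to y$ a.e. Applying \eqref{low} to $L-y_n$, we get for $a\in\mathcal T\cup\{0\}$ and $b\in\mathcal T$
\begin{equation}\label{up}
\limsup_{n\to\infty}\int_a^b\!\!\iO y_nF_n\le\int_a^b\!\!\iO yF+L\hat\mu([a,b]).
\end{equation}
By \eqref{trunc}, both inequalities also hold for $\tilde F_n$.

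For $p=9/5$, assertion (i) says that $\hat\mu$ is singular, which is proved. For larger $p$ we need a quantitative version of Lemma \ref{ac}.

\begin{lemma}\label{loc}
Let $p>9/5$. There are $C,\tau_0>0$ with the following property. Let $a,b\in\mathcal T$ and $0<\tau=b-a\le\tau_0$. If $G:=\int_a^b(g(t)+g(a))\,dt\le\tau^s$, then
\[\|u(b)-u(a)\|_2^2+\hat\sigma([a,b])\le CG .\]
\end{lemma}
\begin{proof}
Let $p\ge p_0$. Take $v=u(a)$, and let $W$ be the supremum of $\|w(t)\|_2^2$ over $\mathcal T\cap(a,b]$. We use \eqref{rel} on the intervals $(a,t)$. By the Fenchel--Young inequality, the stress and force terms are at most $CG$. Moreover $\|\nabla v\|_r^r\le CG/\tau$ and $\int_a^b\|\nabla w\|_r^r\le CG$. Note that $2\nu\le r$ and $(2\nu+1)/r=5\nu/3$. So \eqref{int} and H\"older's inequality in time bound both parts of the convective term by
\begin{equation}\label{conv}
CW^{1-\nu}\tau(G/\tau)^{5\nu/3}=CW^{1-\nu}G^\nu(G\tau^{-s})^{2\nu/3}\le CW^{1-\nu}G^\nu .
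\end{equation}
Hence $W+\hat\sigma([a,b])\le CG+CW^{1-\nu}G^\nu$, and Young's inequality gives the claim.

Let $p<p_0$. Take $v=J_\ell u(a)$ with $\ell^3=AG\tau^{p-1}$. By \eqref{J1}, $\int_a^b\iO|w|^2|\nabla v|\le CA^{-1/p}W$. We fix $A$ so large that this term is absorbed, and then $\tau_0$ so small that $\ell\le1$. The term $|v||\nabla v||w|$ is still bounded by \eqref{conv}, because $2\nu-1\le r$. The stress term is at most $CG$ by \eqref{J2}, and so is the force term. Finally,
\[\|w(a)\|_2^2\le C\ell^{5-6/p}(G/\tau)^{2/p}\le CG(G\tau^{-s})^{2/3}\le CG .\]
We conclude as before.
\end{proof}

For $p\ge11/5$ we have $s=0$, and the bound $\|u(b)-u(a)\|_2^2\le CG$ is trivial if $G>1$. Integrating it in $a$ gives the Nikolskii regularity $u\in N^{1/2,2}(0,T;H)$ obtained in \cite{MW}.

Define
\[\Sigma=\Big\{t\in(0,T):\ \limsup_{\tau\to0}\tau^{-s}\int_{t-\tau}^{t+\tau}g>0\Big\}.\]
For every integrable $g$ and $0<s<1$, this set has $\mathcal H^s$ measure zero \cite[Section 2.4.3]{EG}. For $s=0$ it is empty.

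Let $t\in(0,T)\setminus\Sigma$ and let $\tau$ be small. Choose $a\in\mathcal T\cap(t-2\tau,t-\tau)$ with $\tau g(a)\le\int_{t-2\tau}^{t-\tau}g$, and $b\in\mathcal T\cap(t+\tau,t+2\tau)$. Then $G\le5\int_{t-2\tau}^{t+2\tau}g=o(\tau^s)$, and Lemma \ref{loc} gives
\begin{equation}\label{dens}
\hat\sigma((t-\tau,t+\tau))\le C\int_{t-2\tau}^{t+2\tau}g .
\end{equation}
Let $A_j$ be the Borel set of $t$ for which \eqref{dens} holds for all $\tau<1/j$, and let $K\subset A_j$ be a compact Lebesgue null set. Cover $K$ by intervals of radius $\tau$ whose centres lie in $K$ and are $\tau$-separated. The doubled intervals have bounded overlap, so
\[\hat\sigma(K)\le C\int_{\{\operatorname{dist}(t,K)<2\tau\}}g\to0\qquad\text{as }\tau\to0 .\]
Since $\hat\mu\le\hat\sigma$ is singular, $\hat\mu(A_j)=0$. The sets $A_j$ cover $(0,T)\setminus\Sigma$, and $\hat\sigma(\{0,T\})=0$. This proves (i).

If $p\ge11/5$, then $\int_QF_n\to\int_QF$. Together with \eqref{low} this gives
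\begin{equation}\label{wL1}
F_n\weak F=S:Du\quad\text{in }L^1(Q).
\end{equation}

\subsection{The renormalised energy equation}
Let $h\in\mathcal R$ be constant on $[L,\infty)$, where $L>\theta_*$. By \eqref{theta},
\[A_n:=\sqrt{-h''(\theta_n)\kappa_n}\,\nabla\theta_n\weak A:=\sqrt{-h''(\theta)\kappa}\,\nabla\theta\quad\text{in }L^2(Q).\]
In the weak form of \eqref{renn}, all terms other than the source converge to the corresponding terms of \eqref{ren}. Hence the sources $h'(\theta_n)\tilde F_n+|A_n|^2$, which are bounded in $L^1$, converge as measures on $[0,T)\times\oO$. By \eqref{low} and weak lower semicontinuity, their limit is $h'(\theta)F+|A|^2+\mu_h$ with $\mu_h\ge0$. This is \eqref{ren}.

Define $\Psi\ge0$ by $\Psi(0)=0$ and $\Psi'(y)=\min\{y,L\}$. Let $z\in W^{1,2}(\Omega)$ with $0\le z\le k$. Put
\[y_n=\Psi'(\theta_n-z)=\Psi'(T_{k+L}\theta_n-z),\qquad\tilde\kappa_n=\kappa(\vr_n,T_{k+L}\theta_n).\]
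Lemma \ref{chain}, applied to $\theta_n-z$, gives for $t_1<t_2$
\begin{equation}\label{relt}
\iO\vr_n\Psi(\theta_n-z)\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\iO\tilde\kappa_n|\nabla y_n|^2
=\int_{t_1}^{t_2}\!\!\iO\big[(\tilde F_n-\vr_nu_n\cdot\nabla z)y_n-\tilde\kappa_n\nabla z\cdot\nabla y_n\big].
\end{equation}
Take $t_1=0$ and use Young's inequality and Fatou's lemma. For a.a.\ $t$,
\[\iO\vr(t)\Psi(\theta(t)-z)\le\iO\vr_0\Psi(\theta_0-z)+L\hat\sigma([0,t])+C(z)t .\]
Let $t\to0$ and use \eqref{zero}. Then let $z\to T_k\theta_0$ in $L^1$, and $k\to\infty$. Since $|y|\le\eps+C_\eps\Psi(y)$, we obtain the initial condition for $\theta$. Thus $(\vr,u,\theta)$ is a renormalised solution.

\subsection{Proof of (ii)}
We first show that $\theta_n\to\theta$ in $L^1(Q)$. By \eqref{theta} it suffices to prove uniform integrability.

Let $p\ge11/5$. In \eqref{renn} take $\phi=1$ and a convex $h$ with $(\theta-2k)_+\le h(\theta)\le(\theta-k)_+$. Then
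\begin{equation}\label{tail}
\sup_t\iO\vr_n(\theta_n-2k)_+\le\iO\vr_0(\theta_0-k)_++\int_{\{\theta_n>k\}}F_n .
\end{equation}
By \eqref{wL1} and the Dunford--Pettis theorem, this tends to $0$ as $k\to\infty$, uniformly in $n$.

Let instead $\kappa\ge\kappa_*\theta^\beta$ with $\beta>-2/3$, and choose $\eps$ so that $m=\beta+1-\eps>1/3$. By \eqref{grad}, $\nabla\theta_n^{m/2}$ is bounded in $L^2(Q)$. By \eqref{est}, $\theta_n(t)\le C$ on half of $\Omega$. The Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{high}
\int_0^T\Big(\iO\theta_n^{3m}\Big)^{1/3}\le C,\qquad\int_Q\theta_n^{m+2/3}\le C .
\end{equation}
So $\theta_n\to\theta$ in $L^1(Q)$ in both cases. By \eqref{enn} and \eqref{trunc}, equality holds in \eqref{tot}.

We now estimate $\mu_h$. Passing to a subsequence and removing a null set from $\mathcal T$, we may assume that $\theta_n(t)\to\theta(t)$ in $L^1(\Omega)$ and $T_k\theta(t)\in W^{1,2}$ for all $t\in\mathcal T$ and all $k$. Put $\theta(0)=\theta_0$. Fix $a\in\mathcal T\cup\{0\}$, $b\in\mathcal T$, a level $k$, and $z_0\in W^{1,2}$ with $0\le z_0\le k$. For a partition $a=t_0<t_1<\dots<t_N=b$ with $t_i\in\mathcal T$ for $i\ge1$, set
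\[z=z_0\ \text{ on }(t_0,t_1),\qquad z=T_k\theta(t_i)\ \text{ on }(t_i,t_{i+1}),\quad i\ge1 .\]
Sum \eqref{relt} over the intervals and let $n\to\infty$. The number $T_k\theta$ minimises $z\mapsto\Psi(\theta-z)$ over $z\le k$. So the boundary terms at each inner point $t_i$ have a nonnegative sum, and we drop them together with the term at $b$. Write $y=\Psi'(\theta-z)$ and $\tilde\kappa=\kappa(\vr,T_{k+L}\theta)$. By \eqref{theta} and \eqref{up},
\begin{equation}\label{sum}
\begin{split}
\limsup_{n\to\infty}\int_a^b\!\!\iO\tilde\kappa_n|\nabla y_n|^2\le{}&\iO\vr(a)\Psi(\theta(a)-z_0)+L\hat\mu([a,b])\\
&+\int_a^b\!\!\iO\big[(F-\vr u\cdot\nabla z)y-\tilde\kappa\nabla z\cdot\nabla y\big].
\end{split}
\end{equation}
The fields $B_n=\sqrt{-h''(\theta_n)\kappa_n}\,\nabla z$ converge strongly in $L^2$. Where $h''(\theta_n)\ne0$ we have $\theta_n<L$, and so $\nabla y_n=\nabla\theta_n-\nabla z$. Therefore
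\[\Delta:=\limsup_n\int_a^b\!\!\iO(|A_n|^2-|A|^2)\le\limsup_n\int_a^b\!\!\iO|A_n-B_n|^2\le\|h''\|_\infty\limsup_n\int_a^b\!\!\iO\tilde\kappa_n|\nabla y_n|^2 .\]

There are partitions for which $z\to T_k\theta$ in $L^2(a,b;W^{1,2})$. To see this, take the inner points from a grid of step $\tau$ and average over its shifts. The mean squared error on $(t_1,b)$ is bounded by the squared $L^2$ modulus of continuity of $t\mapsto T_k\theta(t)\in W^{1,2}$, and the error on $(a,t_1)$ also vanishes as $\tau\to0$.

Along these partitions $y\to y_*=\min\{(\theta-k)_+,L\}$, boundedly in measure and weakly in $L^2(a,b;W^{1,2})$. Since $y_*\nabla T_k\theta=0$ and $\nabla y_*\cdot\nabla T_k\theta=0$, the last integral in \eqref{sum} tends to $\int_a^b\iO Fy_*\le L\int_{\{\theta>k\}}F$. Next let $z_0\to T_k\theta(a)$ in $L^1$, and finally $k\to\infty$. We obtain $\Delta\le L\|h''\|_\infty\hat\mu([a,b])$.

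Combine this with \eqref{up} for $y_n=h'(\theta_n)$. For $I=(a,b)$ and for $I=[0,b)$ we get
\[\hat\mu_h(I)\le\big(\|h'\|_\infty+L\|h''\|_\infty\big)\hat\mu(I).\]
As $\mathcal T$ is dense, this extends to all relatively open subsets of $[0,T)$, and then to all Borel sets. This proves (ii).

\subsection{Proof of (iii)}
The hypotheses of (iii) imply those of (ii), so $\theta_n\to\theta$ in $L^1(Q)$. We claim that
\begin{equation}\label{flux}
\lim_{k\to\infty}\sup_n\int_{\{\theta_n>k\}}\big(\kappa_n|\nabla\theta_n|+|u_n|\theta_n\big)=0 .
\end{equation}
By \eqref{grad}, the first part is at most $C_\eps(\int_{\{\theta_n>k\}}\theta_n^{\beta+1+\eps})^{1/2}$. For small $\eps$ this tends to $0$ uniformly in $n$, by \eqref{est} if $\beta<0$ and by \eqref{high} if $\beta\ge0$.

For the second part, let first $p>3$. Then $u_n$ is bounded in $L^1(0,T;L^\infty)$, and \eqref{tail} suffices. If $p<3$, H\"older's inequality gives
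\[\iO|u_n|\theta_n^{1+\delta}\le\|u_n\|_{\frac{3p}{3-p}}\Big(\iO\theta_n^{3m}\Big)^{\frac1{3p'}}\Big(\iO\theta_n\Big)^{1-\frac2{3p}},\qquad\delta=\frac m{p'}-\frac2{3p}.\]
The right side is bounded in $L^1(0,T)$ by \eqref{est} and \eqref{high}. The condition on $\beta$ says that $\delta>0$ for small $\eps$. If $p=3$, we use this estimate with a slightly smaller exponent. This proves \eqref{flux}.

By \eqref{theta} and \eqref{flux}, $\vr_nu_n\theta_n\to\vr u\theta$ and $\kappa_n\nabla\theta_n\weak\kappa\nabla\theta$ in $L^1(Q)$. Since $\tilde F_n$ converges to $S:Du+\mu$ as measures, we can pass to the limit in \eqref{heatn}. The proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{sharp}}\label{example}
In the example, two nearly rigid cones touch at the origin and move apart, while a tension is transmitted through their common tip. The work of this tension is lost at the origin. We design $M$ so that neither the relative velocity nor the tension can be exceeded by any other solution.

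\subsection{The velocity}
Write $x'=(x_1,x_2,0)$, $y=x_3/|x'|$ and $e_x=x/|x|$. Put
\[R(y)=-(1-y^2)_+^4,\qquad Z(y)=\int_0^y(1-t^2)_+^3(1+7t^2)\,dt,\qquad U=R(y)\frac{x'}{|x'|}+Z(y)e_3 .\]
Since $Z'=yR'-R$, the field $U$ is solenoidal. It is homogeneous of degree $0$, of class $C^3$ off the origin, and equal to $\pm Z(1)e_3$ in the cones $\pm x_3>|x'|$. From $|R|+|R'|\le9Z'$ we get $|\nabla U|\le C\partial_3U_3$.

For $\alpha\in(0,1)$ let
\[A=\tfrac12U\times x+|x|^{-\alpha}x_3(-x_2,x_1,0),\qquad\curl A=U+\tilde U .\]
Then $\nabla\tilde U$ is homogeneous of degree $-\alpha$. On the unit sphere it tends uniformly to $\operatorname{diag}(-1,-1,2)$ as $\alpha\to0$. Fix $\alpha$ so small that $\partial_3\tilde U_3\ge\frac32|x|^{-\alpha}$. Let $v=\curl(\chi_1A)$, where $\chi_1\in C_c^\infty(\Omega)$ equals $1$ on $B_{1/2}$. Then $|\nabla^jv|\le C|x|^{-j}$ for $j=0,1,2$.

In $B_{1/2}$ we have $|\nabla v|\le C\partial_3v_3$ and $\partial_3v_3\ge\frac32|x|^{-\alpha}$. So there is a symmetric neighbourhood $\Gamma$ of $\pm e_3$ in the unit sphere, contained in the two cones, such that
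\begin{equation}\label{pos}
e\cdot Dv(x)e\ge\max\{|x|^{-\alpha},\,c|Dv(x)|\}\qquad\text{for }e\in\Gamma,\ x\in B_{1/2}.
\end{equation}
Take an even $\psi\in C_c^\infty(\Gamma)$ with $\psi\ge0$ and $\int\psi=1$. Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Define
\[\Xi=\chi Dv,\qquad\Theta=\chi\,\psi(e_x)|x|^{-2}e_x\otimes e_x,\qquad\Lambda=\int_\Gamma\psi(e)|x\times e|^{1-p}e\otimes e\,de .\]
Since $p<3$, we have $|\Lambda|\le C|x|^{1-p}$. Also $\Div\Lambda=0$, because $|x\times e|$ is constant in the direction $e$. By \eqref{pos}, and because $DU=0$ in the cones,
\begin{equation}\label{pos2}
\Theta(x):\Xi(\tilde x)\ge0\ \text{ for all }x,\tilde x\ne0,\qquad\Theta:\Xi\le C|x|^{-2-\alpha}\in L^1(\Omega).
\end{equation}

\subsection{The stress and the force}
Let $q=1+2/\alpha$ and $K=2\sup|x||Dv|$. For $j\in\{p-1,2\}$ put $H_j(x,t)=\int_0^{|t|}\min\{1,|x|^j\tau^{q-1}\}\,d\tau$. With $[-\Xi,\Xi]$ denoting a segment in $\Sym$, define
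\begin{equation*}
\begin{split}
M(x,\xi)={}&\tfrac K2|x||\xi|^2+\tfrac13\operatorname{dist}(\xi,[-\Xi,\Xi])^3+\chi\,\psi(e_x)|x|^{-2}H_2(x,e_x\cdot\xi e_x)\\
&+\chi\int_\Gamma\psi(e)|x\times e|^{1-p}H_{p-1}(x,e\cdot\xi e)\,de .
\end{split}
\end{equation*}
Each term is nonnegative, even, convex and $C^1$ in $\xi$. The sum is an $N$--function with $M\le C(1+|\xi|^q)$. The stress $S=\partial_\xi M$ satisfies $S:\xi=M(\xi)+M^*(S)$, and S1--S3 hold.

For the lower bound write $\xi=a\Xi+\zeta$, where $a\Xi$, $|a|\le1$, is the nearest point of the segment. Let $C_0$ be large. If $|a\Xi|\le C_0(1+|\zeta|)$, then $|\xi|^p\le C(1+|\zeta|^3)\le C(1+M)$. Otherwise $x\in B_{1/4}$ and $1\le|\xi|\le C/|x|$, and \eqref{pos} gives $|e\cdot\xi e|\ge c|\xi|$ on $\Gamma$. The last term of $M$ is then at least $c\min\{|x|^{1-p}|\xi|,|\xi|^q\}\ge c|\xi|^p$.

We have $\partial_tH_j(x,t)=1$ for $t\ge|x|^{-\alpha}$. So \eqref{pos} gives
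\[S(x,Dv)=\Theta+S_1,\qquad S_1=K|x|Dv+(1-\chi)^2|Dv|Dv+\chi\Lambda .\]
In polar coordinates, for $\varphi\in C_c^\infty(\Omega)^3$ and also for $\varphi=v$,
\begin{equation}\label{polar}
\iO\Theta:D\varphi=-\iO\psi(e_x)|x|^{-2}(e_x\cdot\nabla\chi)\,e_x\cdot\varphi-\int_\Gamma\psi(e)\lim_{t\downarrow0}\varphi(te)\cdot e\,de .
\end{equation}
For smooth $\varphi$ the last integral vanishes, because $\psi$ is even. Thus $\Div\Theta$ is a smooth function, and
\[f=(v\cdot\nabla)v-\Div S(x,Dv)\]
satisfies $|f|\le C/|x|$. So $f\in L^{p'}$, and $v$ is a steady solution.

Since $S_1\in L^m$ for some $m>3/2$, we have $-(\Div S_1,v)=(S_1,Dv)$. The convective term does no work. Hence \eqref{polar} with $\varphi=v$ gives
\[\gamma=Z(1)\int_\Gamma\psi(e)|e\cdot e_3|\,de>0 .\]

\subsection{Uniqueness}
Let $J_\ell$ be given by \eqref{J} with $\delta=1$. For $x\in\Omega$, its kernel is nonnegative, at most $C\ell^{-3}$, and supported in $B(x,3\ell)$.

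\begin{lemma}\label{fatou}
Let $w\in\Wd$, $Dw=a\Xi+\zeta$ and $G=b\Theta+\eta$, where
\begin{equation}\label{class}
-2\le a,b\le0,\qquad\zeta\in L^3,\quad\eta\in L^{3/2},\qquad\Theta:\zeta\in L^1,\quad\eta:\Xi\in L^1 .
\end{equation}
Then $\liminf_{\ell\to0}(G,DJ_\ell w)\ge(G,Dw)$.
\end{lemma}
\begin{proof}
We treat the four parts of $(G,J_\ell Dw)$. Clearly $(\eta,J_\ell\zeta)\to(\eta,\zeta)$. By \eqref{pos2}, $b\Theta:J_\ell(a\Xi)\ge0$, so Fatou's lemma applies to this part.

Let $B=B_{6\ell}$. We have $\|\Theta\|_{L^1(B_{9\ell})}\le C\ell$, $\|J_\ell(\zeta1_B)\|_\infty\le C\ell^{-1}\|\zeta\|_{L^3(B)}$ and $|\nabla\Theta|\le C|x|^{-3}$. Hence
\[\big|(b\Theta,J_\ell\zeta)-(b,J_\ell(\Theta:\zeta\,1_{\Omega\setminus B}))\big|\le C\|\zeta\|_{L^3(B)}+C\int_{\Omega\setminus B}\ell|x|^{-3}|\zeta| .\]
Similarly, $|J_\ell(a\Xi)|\le C/\ell$ and $|\nabla\Xi|\le C|x|^{-2}$ give
\[\Big|(\eta,J_\ell(a\Xi))-\int_{\Omega\setminus B}(\eta:\Xi)J_\ell a\Big|\le C\|\eta\|_{L^{3/2}(B)}+C\int_{\Omega\setminus B}\ell|x|^{-2}|\eta| .\]
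The functions $\ell|x|^{-3}1_{\Omega\setminus B}$ and $\ell|x|^{-2}1_{\Omega\setminus B}$ tend weakly to $0$ in $L^{3/2}$ and $L^3$, respectively. So both right sides tend to $0$, and the remaining two parts converge to $(b\Theta,\zeta)$ and $(\eta,a\Xi)$.
\end{proof}

Let $(\vr,u)$ be any solution as in Theorem \ref{sharp}. Then $\vr=1$, and $M(Du)\le S:Du\in L^1(Q)$. Write $Du=a\Xi+\zeta$ with $a\Xi$ the nearest point of $[-\Xi,\Xi]$. Then $\zeta\in L^3(Q)$ and
\[S(x,Du)=b\Theta+\eta,\qquad|a|,|b|\le1,\qquad\eta=K|x|Du+|\zeta|\zeta+O(|x|^{1-p})\in L^{3/2}(Q).\]
From $|\Theta:Du|\le M(Du)+C|x|^{-2-\alpha}$ and \eqref{pos2} we get $\Theta:\zeta\in L^1(Q)$. The nearest point property gives $|\zeta|\,|\zeta:\Xi|\le|\zeta|\zeta:Du\le S:Du$, and so $\eta:\Xi\in L^1(Q)$. The field $v$ has such a decomposition with $a=b=1$. Therefore
\[w=u-v,\qquad G=S(x,Du)-S(x,Dv)\]
have a decomposition satisfying \eqref{class} on $Q$.

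Since $p\ge11/5$, we have $w\in L^{11/3}(Q)$ and $N=(u\cdot\nabla)u-(v\cdot\nabla)v\in L^{11/8}(Q)$. Extend $w$, $G$, $N$ by zero to $t<0$, and denote their mollifications in time by a superscript $\tau$. As $u_0=v$, equation \eqref{mom} gives
\[(\partial_tw^\tau+N^\tau,\varphi)+(G^\tau,D\varphi)=0\qquad\text{for }t<T-\tau,\ \varphi\in\V .\]
The fields $\Xi$ and $\Theta$ do not depend on time, so $w^\tau(t)$ and $G^\tau(t)$ satisfy \eqref{class}. Take $\varphi=J_\ell w^\tau(t)$ and let $\ell\to0$. By Lemma \ref{fatou},
\[\tfrac12\tfrac d{dt}\|w^\tau\|_2^2+(G^\tau,Dw^\tau)\le-(N^\tau,w^\tau).\]
Integrate in time and let $\tau\to0$. Each of the four parts of $G^\tau:Dw^\tau$ converges in $L^1$, by \eqref{pos2} and \eqref{class}. Moreover $G:Dw\ge K|x||Dw|^2$ and $(N,w)=(w\otimes w,Dv)$. So for a.a.\ $t$,
\[\frac12\|w(t)\|_2^2+K\int_0^t\!\!\iO|x||Dw|^2\le\frac K2\int_0^t\!\!\iO\frac{|w|^2}{|x|}.\]
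Finally, integration by parts, $\Div w=0$, convexity of $|x|$ and Hardy's inequality give
\[2\iO|x||Dw|^2=\iO|x||\nabla w|^2+\iO\nabla^2|x|:w\otimes w\ge\iO\frac{|w|^2}{|x|}.\]
Hence $w=0$, which proves Theorem \ref{sharp}.\qed

\begin{thebibliography}{99}\small
\bibitem{ABK1} A. Abbatiello, M. Bul\'\i\v cek, P. Kaplick\'y, On solutions for a generalized Navier--Stokes--Fourier system fulfilling entropy equality, arXiv:2201.07024.
\bibitem{ABK2} A. Abbatiello, M. Bul\'\i\v cek, P. Kaplick\'y, On the stability of solutions to non-Newtonian Navier--Stokes--Fourier-like systems in the supercritical case, arXiv:2601.16868.
\bibitem{AL} H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983).
\bibitem{BDS} A. Kh. Balci, L. Diening, M. Surnachev, New examples on Lavrentiev gap using fractals, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{BM} D. Blanchard, F. Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997).
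\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989).
\bibitem{BGSW} M. Bul\'\i\v cek, P. Gwiazda, J. Skrzeczkowski, J. Wo\'znicki, Non-Newtonian fluids with discontinuous-in-time stress tensor, arXiv:2209.10695.
\bibitem{BMR} M. Bul\'\i\v cek, J. M\'alek, K. R. Rajagopal, Mathematical analysis of unsteady flows of fluids with pressure, shear-rate, and temperature dependent material moduli that slip at solid boundaries, SIAM J. Math. Anal. 41 (2009).
\bibitem{CGSW} I. Chlebicka, P. Gwiazda, A. \'Swierczewska-Gwiazda, A. Wr\'oblewska-Kami\'nska, \emph{Partial Differential Equations in Anisotropic Musielak--Orlicz Spaces}, Springer, 2021.
\bibitem{DRW} L. Diening, M. R\r u\v zi\v cka, J. Wolf, Existence of weak solutions for unsteady motions of generalized Newtonian fluids, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010).
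\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FM} E. Feireisl, J. M\'alek, On the Navier--Stokes equations with temperature-dependent transport coefficients, Differ. Equ. Nonlinear Mech. (2006).
\bibitem{FMR} J. Frehse, J. M\'alek, M. R\r u\v zi\v cka, Large data existence result for unsteady flows of inhomogeneous shear-thickening heat-conducting incompressible fluids, Comm. Partial Differential Equations 35 (2010).
\bibitem{FR} J. Frehse, M. R\r u\v zi\v cka, Non-homogeneous generalized Newtonian fluids, Math. Z. 260 (2008).
\bibitem{La} R. Landes, On the existence of weak solutions for quasilinear parabolic initial-boundary value problems, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981).
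\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
\bibitem{MW} B. Matejczyk, A. Wr\'oblewska-Kami\'nska, Unsteady flows of heat-conducting non-Newtonian fluids in Musielak--Orlicz spaces, Nonlinearity 31 (2018); arXiv:1511.04894.
\bibitem{Na} J. Naumann, On the existence of weak solutions to the equations of non-stationary motion of heat-conducting incompressible viscous fluids, Math. Methods Appl. Sci. 29 (2006).
\bibitem{Sch} V. Scheffer, Turbulence and Hausdorff dimension, in: Lecture Notes in Math. 565, Springer, 1976.
\bibitem{WK} A. Wr\'oblewska-Kami\'nska, Unsteady flows of non-Newtonian fluids in generalized Orlicz spaces, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem{Zh86} V. V. Zhikov, Averaging of functionals of the calculus of variations and elasticity theory, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986).
\bibitem{Zh09} V. V. Zhikov, New approach to the solvability of generalized Navier--Stokes equations, Funct. Anal. Appl. 43 (2009).
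\bibitem{ZP09} V. V. Zhikov, S. E. Pastukhova, On the solvability of the Navier--Stokes system for a heterogeneous non-Newtonian fluid, Dokl. Math. 79 (2009).
\bibitem{ZP12} V. V. Zhikov, S. E. Pastukhova, On the Navier--Stokes equations: existence theorems and energy equalities, Trudy Mat. Inst. Steklova 278 (2012).
\end{thebibliography}

\end{document}
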